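\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cl}[1]{\mathsf{#1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{proposition}{\textsc{Proposition}}
\newtheorem{corollary}{\textsc{Corollary}}

\title[Two real conics from one eigenvector]{The configurations of two real projective conics, from one eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Couples of distinct, proper, non-empty real projective conics fall into $20$ rigid isotopy classes and $15$ ambient isotopy classes. Briand described each class by polynomial sign conditions. We give a short, self-contained proof of the classification and of such a description. One eigenvector yields four normal forms, whose parameters split into twenty convex cells. These cells represent the rigid isotopy classes, and two symmetric $3\times3$ matrices and two inequalities tell them apart.
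\end{abstract}

\maketitle

\noindent{\bf MSC2020:} 14P25, 14P10, 15A22.

\section{Introduction}

Given the equations of two real conics, one would like to read their relative position from the signs of a few fixed polynomials in the coefficients. The question comes from geometric modeling, where the coefficients depend on parameters; see \cite{EGR,CDFG} for affine versions.

Briand \cite{Briand} answered it in the projective plane. He proved that ordered couples of distinct, proper, non-empty conics form $20$ classes under rigid isotopy, that these merge into $15$ classes under ambient isotopy, and that each class is defined by explicit equations, inequations and inequalities. He attributes the rigid classification of unordered pairs to Gudkov and Polotovskiy. His proof uses the projective classification of pencils of conics \cite{Levy}, path lifting in the orbits of pencils, Thom's isotopy lemma, classical covariants, and subresultants of bidegree up to $(17,8)$. Petitjean \cite{Petitjean} later obtained tests of bidegree at most $(6,6)$ by analyzing the invariant theory of pencils.

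We prove Briand's three statements (Theorems \ref{thm:rigid}, \ref{thm:ambient} and \ref{thm:signs}), with tests of bidegree at most $(6,6)$ in place of his. The tools are linear algebra, the continuity of the roots of a polynomial, and elementary point-set topology. No earlier result on pencils or on couples of conics is assumed.

The simplification comes from normalizing the couple itself, rather than the pencil it generates, after choosing the signs of the two equations so that both are positive inside. This has three consequences. First, the twenty classes appear directly, as convex cells of parameters. Second, all normal forms but one consist of two curves $y^2=\bar f(x,z)$ and $y^2=\bar g(x,z)$, so that ambient isotopies can be written down in polar coordinates. These include the isotopies between distinct rigid classes, which are only sketched in the arXiv version of \cite{Briand}. Third, each algebraic test is checked by a short computation on the normal forms. In particular, one test decides which conic is the inner one in all cases, where \cite{Briand} has three.

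Several ingredients are not new. The normal forms are a case of the canonical forms of pairs of real symmetric matrices \cite{Uhlig}. These occur in \cite{Briand} as an application, and are used in \cite{TWMW} to classify intersections of quadrics. We derive the case we need by the familiar discussion of a self-adjoint operator in a Lorentzian space. The two inequalities of Proposition \ref{prop:NS} are Briand's, and our matrix $B$ is his antisymmetric covariant up to sign. Counting real intersections by the inertia of a quadratic form goes back to Hermite and, as we recall it, the inertia of quadratic covariants is also the tool of \cite{Petitjean}. We have not compared our tests with Petitjean's term by term, and we claim no novelty for the covariants or for the degree bound. The contribution is the proof.

Section 2 contains the two classifications, Section 3 the sign conditions, and Section 4 an example.

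\subsection*{Notations and conventions}

A \emph{couple} is an ordered pair $(C,D)$ of distinct conics of $\RP^2$, given by non-degenerate indefinite ternary quadratic forms $f,g$ with symmetric matrices $F,G$. Replacing $f$ by $-f$ changes the sign of $\det F$, so we may choose $\det F>0$ and $\det G>0$. We then call $f,g$ \emph{normalized}. Both have signature $(+,-,-)$. The \emph{inside} of $C$ is the disk $f>0$, and its outside is a M\"obius strip. We put
\[
A=F^{-1}G,\qquad \chi(t)=\det(tI-A).
\]

The \emph{type} of a couple lists the multiplicities of its real and imaginary common points. We use Levy's names.
\[
\begin{array}{|c|ccccccccc|}
\hline
\text{type}&\cl{I}&\cl{Ia}&\cl{Ib}&\cl{II}&\cl{IIa}&\cl{III}&\cl{IIIa}&\cl{IV}&\cl{V}\\
\hline
\text{real}&1111&-&11&211&2&22&-&31&4\\
\text{imaginary}&-&1111&11&-&11&-&22&-&-\\
\hline
\end{array}
\]
A \emph{rigid isotopy} is a path of couples of constant type. An \emph{ambient isotopy} is a continuous family of homeomorphisms of $\RP^2$ starting at the identity. The group $PGL(3,\R)\cong SL(3,\R)$ is path connected, so projectively equivalent couples are isotopic in both senses.

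We attach three more data to a couple with normalized equations. The integer $n$ is the number of real common points. The integer $r$ is the number of connected components of the part of $C$ that is inside $D$. The \emph{letter} is $\cl S$ if $A$ has a negative eigenvalue, and $\cl N$ otherwise. The letter $\cl N$ says that no form $tf+g$ with $t>0$ is degenerate; this is the case called ``neighbors'' in \cite{Briand}.

\section{Classification}

\subsection{Normal forms}

\begin{lemma}\label{lem:forms}
Let $f,g$ be normalized equations of a couple. After a linear change of coordinates and a multiplication of $g$ by a positive number, they take one of the following forms:
\[
\begin{array}{llll}
(U_1)& f=z^2-x^2-y^2,& g=\lambda z^2-\mu x^2-y^2,& \lambda\mu>0,\ \mu\le1;\\
(U_2)& f=2xz-y^2,& g=2\lambda xz+\varepsilon x^2-y^2,& \lambda\ne0,\ \varepsilon=\pm1;\\
(U_3)& f=2xz-y^2,& g=2\lambda xz+\mu(x^2-z^2)-y^2,& \mu>0;\\
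(U_4)& f=2xz-y^2,& g=f+2xy.&
\end{array}
\]
In $(U_1)$ one has $(\lambda,\mu)\neq(1,1)$.
\end{lemma}

\begin{proof}
Suppose first that $f$ and $g$ are diagonal in a common basis. Write $f=z^2-x^2-y^2$ and $g=\lambda z^2-\mu x^2-\nu y^2$ with $\mu\le\nu$. Two coefficients of $g$ are negative, so $\nu>0$. Dividing $g$ by $\nu$ gives $(U_1)$.

In general $\det A>0$, so $A$ has a positive eigenvalue. Rescale $g$ so that $Av=v$ for some $v\ne0$. Then $v$ lies in the kernel of $g-f$.

\emph{Case $f(v)>0$.} The plane orthogonal to $v$ is the same for $f$ and $g$, and $f$ is negative definite on it. By the spectral theorem, $f$ and $g$ are diagonal in a common basis.

\emph{Case $f(v)<0$.} Choose coordinates with $f=2xz-y^2$ and $v$ on the $y$-axis. Then $g=ax^2+2\lambda xz+cz^2-y^2$. The substitutions $x\leftrightarrow z$ and $(x,z)\mapsto(kx,z/k)$ preserve $f$. They reduce us to $a=c$, to $(a,c)=(\pm1,0)$, or to $a=-c>0$. If $a=c$, both forms are diagonal in $x+z$, $y$, $x-z$. The other possibilities are $(U_2)$, where $\lambda^2=\det G\neq0$, and $(U_3)$.

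\emph{Case $f(v)=0$.} Choose coordinates with $f=2xz-y^2$ and $v$ on the $z$-axis. Then $g-f=ax^2+2bxy+cy^2$. The substitution
\[
(x,y,z)\mapsto(x,\ y+kx,\ z+ky+k^2x/2)
\]
preserves $f$ and replaces $(a,b,c)$ by $(a+2bk+ck^2,\,b+ck,\,c)$. So we can assume that $b=0$, or that $a=c=0\ne b$. If $b=0$, then $(0,1,0)$ is an eigenvector with $f<0$ and eigenvalue $1-c=\det G>0$, and the previous case applies. Otherwise $(x,z)\mapsto(x/b,bz)$ gives $(U_4)$.
\end{proof}

Conversely, all the parameter values allowed in the lemma give couples, since $\det G>0$, $g$ takes negative values, and $g$ is not proportional to $f$. The eigenvalues of $A$ in the four forms are
\begin{equation}\label{eq:eig}
\lambda,\mu,1;\qquad \lambda,\lambda,1;\qquad \lambda\pm i\mu,1;\qquad 1,1,1.
\end{equation}

\subsection{The twenty cells}

Cut the parameter domain of $(U_1)$ along $\lambda=\mu$, $\lambda=1$ and $\mu=1$, and that of $(U_2)$ along $\lambda=1$. Together with $(U_3)$ and $(U_4)$, this gives the $10+8+1+1$ convex \emph{cells} of Table \ref{tab:cells}. Any point of a cell can serve as its representative.

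\begin{table}[ht]
\[
\begin{array}{|l|l|c||l|l|c|}
\hline
\text{cell}&\text{parameters}&(n,r)&\text{cell}&\text{parameters}&(n,r)\\
\hline
\cl{IN}&U_1:\ 0<\mu<\lambda<1&(4,2)&\cl{IIN}^+&U_2:\ \varepsilon=-1,\ \lambda>1&(3,2)\\
\cl{IS}&U_1:\ \mu<\lambda<0&(4,2)&\cl{IIN}^-&U_2:\ \varepsilon=1,\ 0<\lambda<1&(3,1)\\
\cl{IaN}^+&U_1:\ 0<\mu<1<\lambda&(0,1)&\cl{IIS}&U_2:\ \varepsilon=1,\ \lambda<0&(3,1)\\
\cl{IaN}^-&U_1:\ 0<\lambda<\mu<1&(0,0)&\cl{IIaN}^+&U_2:\ \varepsilon=1,\ \lambda>1&(1,1)\\
\cl{IaS}&U_1:\ \lambda<\mu<0&(0,0)&\cl{IIaN}^-&U_2:\ \varepsilon=-1,\ 0<\lambda<1&(1,0)\\
\cl{IIIN}^+&U_1:\ 0<\mu<\lambda=1&(2,2)&\cl{IIaS}&U_2:\ \varepsilon=-1,\ \lambda<0&(1,0)\\
\cl{IIIN}^-&U_1:\ 0<\lambda=\mu<1&(2,0)&\cl{VN}^+&U_2:\ \varepsilon=1,\ \lambda=1&(1,1)\\
\cl{IIIS}&U_1:\ \lambda=\mu<0&(2,0)&\cl{VN}^-&U_2:\ \varepsilon=-1,\ \lambda=1&(1,0)\\
\cl{IIIaN}^+&U_1:\ \mu=1<\lambda&(0,1)&\cl{IbN}&U_3&(2,1)\\
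\cl{IIIaN}^-&U_1:\ 0<\lambda<\mu=1&(0,0)&\cl{IVN}&U_4&(2,1)\\
\hline
\end{array}
\]
\caption{The twenty cells.}\label{tab:cells}
\end{table}

\begin{lemma}\label{lem:cells}
On each cell, the type and the letter are those in its name, and $(n,r)$ has the value shown in Table \ref{tab:cells}.
\end{lemma}

\begin{proof}
The letter is read from \eqref{eq:eig}. The other data are the zeros and signs of $g$ on $C$.

In $(U_1)$, the form $g$ agrees on $C$ with
\[
g-\lambda f=(\lambda-\mu)x^2+(\lambda-1)y^2 .
\]
This is a pair of lines through the center of the circle $C$. If $\mu<\lambda<1$, the lines are real and distinct, the type is $\cl I$, and the signs alternate. If $\lambda=\mu$ or $\lambda=1$, they coincide and the type is $\cl{III}$. Otherwise they are imaginary, and the type is $\cl{Ia}$ unless they are the tangents $x^2+y^2=0$. That happens for $\mu=1$ and gives type $\cl{IIIa}$. Finally, $g\ge0$ on $C$ if $\lambda\ge1$, and $g\le0$ on $C$ if $\lambda\le\mu$.

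In $(U_2)$, $(U_3)$ and $(U_4)$, parametrize $C$ by $(2u^2:2uv:v^2)$. Then $g$ becomes, respectively,
\[
4u^2\bigl(\varepsilon u^2+(\lambda-1)v^2\bigr),\qquad
4\mu u^4+4(\lambda-1)u^2v^2-\mu v^4,\qquad 8u^3v .
\]
The first quartic has type $\cl{II}$, $\cl{IIa}$ or $\cl V$ according as $\varepsilon(\lambda-1)$ is negative, positive or zero. Near its multiple root it has the sign of $\lambda-1$, or that of $\varepsilon$ if $\lambda=1$, and this determines $r$. The second, as a quadratic in $u^2/v^2$, has one positive and one negative root, so its type is $\cl{Ib}$. The third has type $\cl{IV}$. The last two change sign exactly twice on $C$.
\end{proof}

The proof also explains the superscript $+$. It means that $C$ is inside $D$ apart from their common points; for $\cl{IIN}^+$ this holds only near the double point.

\subsection{Rigid isotopy classification}

\begin{theorem}\label{thm:rigid}
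There are exactly $20$ rigid isotopy classes of couples. Each consists of the couples projectively equivalent to a point of one cell of Table \ref{tab:cells}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:forms}, every couple is projectively equivalent to a point of a cell. By Lemma \ref{lem:cells}, a segment in a cell is a rigid isotopy. No two cells have the same type, letter and $r$. So it remains to show that the letter and $r$ are constant along a rigid isotopy. Choose the equations $f_t,g_t$ with determinant $1$; they then vary continuously.

Type $\cl{Ib}$ occurs only with the letter $\cl N$. For the other types, the eigenvalues of $A$ are real by \eqref{eq:eig}. They are non-zero and vary continuously, so the number of negative ones is constant.

Locally in $t$, the Gram--Schmidt process gives continuously varying coordinates in which $f_t=2xz-y^2$. The restriction of $g_t$ to this conic is a real binary quartic with a constant number of distinct complex roots. These roots therefore move continuously without splitting or merging, and the real ones stay real. The quartic keeps its sign on each arc they bound, or on the whole conic if there is no real root. Hence $r$ is constant.
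\end{proof}

We give each class the name of its cell.

\subsection{Ambient isotopy classification}

Given linear coordinates $(X,Y,W)$, write the points of $\RP^2$ as
\[
(\theta,w)=(\cos\theta:\sin\theta:w),\qquad \theta\in S^1=\R/2\pi\mathbb Z,\quad w\in[0,\infty].
\]
The only repetitions are $(\theta,\infty)=(0:0:1)$ for all $\theta$, and $(\theta,0)=(\theta+\pi,0)$. For a continuous function $\alpha\colon S^1\to[0,\infty)$, let $\Gamma(\alpha)$ be the closure of the set of points $(\theta,\alpha(\theta))$ with $\alpha(\theta)>0$.

\begin{lemma}\label{lem:lift}
Let $\alpha_t,\beta_t\colon S^1\to[0,\infty)$, for $t\in[0,1]$, be continuous families of functions. Let $\tau_t$ be an isotopy of $S^1$ commuting with $\theta\mapsto\theta+\pi$, with $\tau_0$ the identity. Suppose that for each $\theta$, the signs ($+$, $0$ or $-$) of $\alpha_t$, $\beta_t$ and $\alpha_t-\beta_t$ at $\tau_t(\theta)$ do not depend on $t$. Then $(\Gamma(\alpha_0),\Gamma(\beta_0))$ and $(\Gamma(\alpha_1),\Gamma(\beta_1))$ are ambient isotopic.
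\end{lemma}

\begin{proof}
Define $P_t\colon S^1\times[0,\infty]\to\RP^2$ by $P_t(\theta,s)=(\tau_t(\theta),w)$, where $w$ is the following continuous function of $s$. At $s=0,1,2$ it takes the values $0$, $\min(\alpha_t,\beta_t)$, $\max(\alpha_t,\beta_t)$, evaluated at $\tau_t(\theta)$. It is affine in between, and has slope $1$ for $s\ge2$.

Each $P_t$ is onto, and by hypothesis all the $P_t$ identify the same pairs of points. So $P_t=\Theta_t\circ P_0$ for bijections $\Theta_t$ of $\RP^2$, with $\Theta_0$ the identity. The map $(t,p)\mapsto(t,P_0(p))$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Thus $\Theta$ is jointly continuous, and each $\Theta_t$ is a homeomorphism. It sends $(\theta,\alpha_0(\theta))$ to $(\tau_t(\theta),\alpha_t(\tau_t(\theta)))$, and likewise for $\beta$.
\end{proof}

\begin{theorem}\label{thm:ambient}
There are exactly $15$ ambient isotopy classes of couples. They are the five unions
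\[
\cl{IaN}^\pm\cup\cl{IIIaN}^\pm,\qquad \cl{IIaN}^\pm\cup\cl{VN}^\pm,\qquad \cl{IbN}\cup\cl{IVN},
\]
with equal superscripts within a union, and the ten other rigid isotopy classes.
\end{theorem}

\begin{proof}
\emph{Moving in a cell.} In $(U_1)$, $(U_2)$ and $(U_3)$ we have $f=\bar f(x,z)-y^2$ and $g=\bar g(x,z)-y^2$, with $\bar f,\bar g$ indefinite. Take $(X,Y,W)=(x,z,y)$. Then $C=\Gamma(\alpha)$ and $D=\Gamma(\beta)$, where $\alpha^2=\max(\bar f,0)$ and $\beta^2=\max(\bar g,0)$ at $(\cos\theta,\sin\theta)$. The signs of $\alpha$, $\beta$ and $\alpha-\beta$ can change only in the following \emph{marked} directions.
\[
\begin{array}{|c|c|c|c|c|}
\hline
&\xi&\bar f=0&\bar g=0&\bar f=\bar g>0\\
\hline
U_1&z^2/x^2&1&\mu/\lambda&(1-\mu)/(1-\lambda),\ \text{if }\mu<\lambda\le1\\
U_2&z/x&0,\infty&-\varepsilon/(2\lambda),\ \infty&\varepsilon/(2-2\lambda),\ \text{if }\varepsilon(1-\lambda)>0\\
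U_3&z/x&0,\infty&\text{two, with product }-1&\text{one}\\
\hline
\end{array}
\]
The last entry is the positive root of $\mu(1-\xi^2)+2(\lambda-1)\xi$. A direction in the last column never occurs in the two previous ones. The table shows that, on each cell, the marked directions move continuously, and neither appear, disappear, merge nor split. The same is true on the four convex sets
\[
\begin{array}{lll}
U_1:&\{0<\mu\le1<\lambda\},&\{0<\lambda<\mu\le1\},\\
U_2:&\{\varepsilon=1,\ \lambda\ge1\},&\{\varepsilon=-1,\ 0<\lambda\le1\},
\end{array}
\]
which correspond to the first four unions in the statement. Along a segment in one of these cells or sets, let $\tau_t$ follow the marked angles and be affine between them. Lemma \ref{lem:lift} applies. The cell $\cl{IVN}$ is a single point. So each rigid class, and each of these four unions, lies in one ambient class.

\emph{Joining $\cl{IVN}$ to $\cl{IbN}$.} Let $f=2xz-y^2$ and $g_t=f+2y(x+tz)$ for $t\in[0,1]$. For $t=0$ this is $(U_4)$. For $t=1$ the quartic on $C$ is $4uv(2u^2+v^2)$, of type $\cl{Ib}$. Take $(X,Y,W)=(x-z,\,y,\,x+z)$, so that
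\[
f=\tfrac12(W^2-X^2)-Y^2,\qquad g_t=f+(1+t)YW+(1-t)XY .
\]
Both forms are negative definite on $W=0$ and positive at $X=Y=0$. So they have signature $(+,-,-)$, and for each $\theta$ they have exactly one positive root $w$, say $\alpha(\theta)$ and $\beta_t(\theta)$. The sign of $\alpha-\beta_t$ is that of $g_t=2y(x+tz)$ at the point $(\theta,\alpha(\theta))$ of $C$. There $x+z>0$ and $2xz=y^2$, so $x,z>0$ unless $y=0$. This sign is therefore that of $y=\sin\theta$, whatever $t$ is. Lemma \ref{lem:lift} applies with $\tau_t$ the identity.

\emph{Separating the fifteen sets.} A homeomorphism carrying one couple to another preserves insides, since a disk is not a M\"obius strip. So it preserves $(n,r)$ and the topology of the intersection $E$ of the two closed insides. By Table \ref{tab:cells}, $(n,r)$ separates the ten sets with letter $\cl N$ from one another, and the five with letter $\cl S$ from one another. The value $(2,1)$ belongs to $\cl{IbN}\cup\cl{IVN}$ alone.

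It remains to distinguish $\cl N$ from $\cl S$, that is $\lambda>0$ from $\lambda<0$, in $(U_1)$ and $(U_2)$. The compact set $E=\{y^2\le\min(\bar f,\bar g)\}$ projects onto $E_0=\{\bar f\ge0,\ \bar g\ge0\}\subset\RP^1$, and the fibers are segments or points. If $\lambda>0$, then $E_0$ is an arc, so $E$ is connected and infinite. Let $\lambda<0$. In $(U_1)$, the set $E_0=\{1\le z^2/x^2\le\mu/\lambda\}$ is empty or has two components. In $(U_2)$, it has the isolated point $x=0$, whose fiber is a point. So $E$ is empty, a point, or disconnected.
\end{proof}

\section{Characterizing the classes by sign conditions}

\subsection{Preliminaries}

In this section $f,g$ are arbitrary equations of a couple, not necessarily normalized. Write
\[
\det(tF+G)=\Phi_{30}t^3+\Phi_{21}t^2+\Phi_{12}t+\Phi_{03}.
\]
The elementary symmetric functions of the eigenvalues of $A$ are $\Phi_{21}/\Phi_{30}$, $\Phi_{12}/\Phi_{30}$ and $\Phi_{03}/\Phi_{30}$. With $\adj$ denoting the adjugate, define the symmetric matrices
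\begin{align*}
K&=3\,G\,(\adj F)\,G-2\Phi_{21}G+\Phi_{12}F=\Phi_{30}\,F\chi'(A),\\
B&=\Phi_{21}G-\Phi_{12}F .
\end{align*}
Their entries have bidegree $(2,2)$ in $(f,g)$, so rescaling $f$ or $g$ multiplies them by a positive number. A change of coordinates with matrix $P$ replaces $K$ by $(\det P)^2P^{\mathsf T}KP$, and likewise $B$. Thus the \emph{inertia} $(n_+,n_-)$ of either matrix, that is its numbers of positive and negative eigenvalues, can be computed on the normal forms. On these $\Phi_{30}=1$.

Set $k_1=\tr K$, $k_2=\tr\adj K$, $k_3=\det K$, and define $b_1,b_2,b_3$ from $B$ in the same way. These are the elementary symmetric functions of the eigenvalues of $K$ and of $B$. We use the following fact.

\smallskip
$(*)$ \emph{Three real numbers are all positive (resp.\ non-negative) if and only if their elementary symmetric functions $e_1,e_2,e_3$ are.}
\smallskip

\noindent One direction is clear. For the other, $t^3+e_1t^2+e_2t+e_3$ has no root $t\ge0$ (resp.\ $t>0$).

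\subsection{Discriminating between the types}

\begin{proposition}\label{prop:type}
The inertia of $K$ depends only on the type, as in Table \ref{tab:K}. Each row of that table is characterized by its sign condition.
\end{proposition}

\begin{table}[ht]
\[
\begin{array}{|l|c|l|}
\hline
\text{type}&(n_+,n_-)&\text{sign condition}\\
\hline
\cl{I}&(0,3)&k_3<0\ \wedge\ k_2>0\ \wedge\ k_1<0\\
\cl{Ia}&(2,1)&k_3<0\ \wedge\ (k_2\le0\ \vee\ k_1\ge0)\\
\cl{Ib}&(1,2)&k_3>0\\
\cl{II}&(0,2)&k_3=0\ \wedge\ k_2>0\\
\cl{IIa}&(1,1)&k_3=0\ \wedge\ k_2<0\\
\cl{III}\text{ or }\cl{IV}&(0,1)&k_3=k_2=0\ \wedge\ k_1<0\\
\cl{IIIa}&(1,0)&k_3=k_2=0\ \wedge\ k_1>0\\
\cl{V}&(0,0)&k_3=k_2=k_1=0\\
\hline
\end{array}
\]
\caption{The inertia of $K$.}\label{tab:K}
\end{table}

\begin{proof}
We compute the quadratic form with matrix $F\chi'(A)$. In $(U_1)$ it is $\chi'(\lambda)z^2-\chi'(\mu)x^2-\chi'(1)y^2$, that is
\[
(\lambda-\mu)(\lambda-1)\,z^2-(\lambda-\mu)(1-\mu)\,x^2+(\lambda-1)(1-\mu)\,y^2 .
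\]
In $(U_2)$, the operator $A$ acts on the $(x,z)$-plane as $\lambda I+N$, where $N^2=0$ and $FN$ is the matrix of $\varepsilon x^2$. On that plane $\chi'(A)=2(\lambda-1)N$, so the form is
\[
2\varepsilon(\lambda-1)\,x^2-(\lambda-1)^2\,y^2 .
\]
In $(U_3)$ it is the sum of $-\bigl((1-\lambda)^2+\mu^2\bigr)y^2$ and a form in $x,z$ with determinant $-|\chi'(\lambda+i\mu)|^2<0$. In $(U_4)$ its matrix is $3(G-F)F^{-1}(G-F)$, so it is $-3x^2$.

Comparison with Table \ref{tab:cells} gives the inertias. Each inertia implies the condition in its row; for $(2,1)$, apply $(*)$ to the eigenvalues of $-K$. The eight conditions exclude one another, so the converses follow.
\end{proof}

\subsection{Discriminating between the letters}

\begin{proposition}\label{prop:NS}
A couple not of type $\cl{Ib}$ has letter $\cl N$ if and only if
\begin{equation}\label{eq:N}
\Phi_{30}\Phi_{12}>0\ \wedge\ \Phi_{03}\Phi_{21}>0 .
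\end{equation}
\end{proposition}

\begin{proof}
Both products have even degree in $f$ and in $g$, so we may normalize. Then $\Phi_{30},\Phi_{03}>0$. The eigenvalues of $A$ are real by \eqref{eq:eig}. By $(*)$, they are all positive if and only if $\Phi_{21},\Phi_{12}>0$.
\end{proof}

\subsection{Which conic is the inner one?}

Let $\sigma$ be the sign of $n_+-n_-$ for $B$. By $(*)$ applied to the eigenvalues of $\pm B$, the matrix $B$ is semidefinite exactly when $b_2\ge0$ and $b_1b_3\ge0$. Otherwise its inertia is $(2,1)$, $(1,1)$ or $(1,2)$. Hence
\begin{equation}\label{eq:sigma}
\sigma=\begin{cases}
\phantom{-}\sign b_1&\text{if } b_2\ge0\ \wedge\ b_1b_3\ge0,\\
-\sign b_3&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proposition}\label{prop:inside}
On each of the twelve classes with a superscript, $\sigma$ equals the superscript. On $\cl{IVN}$, one has $\sigma=0$.
\end{proposition}

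\begin{proof}
On these cells the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $A$ are positive. So $B$ is a positive multiple of $G-mF$, where
\[
m=\frac{\Phi_{12}}{\Phi_{21}}=\frac{\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1}{\lambda_1+\lambda_2+\lambda_3}.
\]
This is a mean of $\lambda_2,\lambda_3,\lambda_1$ with positive weights. It lies strictly between the extreme eigenvalues, unless all three are equal. In $(U_1)$,
\[
g-mf=(\lambda-m)z^2+(m-\mu)x^2+(m-1)y^2 .
\]
The superscript $+$ means $\lambda\ge1\ge\mu$, so $\mu<m<\lambda$ and two coefficients are positive. The superscript $-$ means $\lambda\le\mu\le1$, so $\lambda<m<1$ and two coefficients are negative. In $(U_2)$,
\[
g-mf=\varepsilon x^2+2(\lambda-m)xz+(m-1)y^2 .
\]
If $\lambda\ne1$, the part in $x,z$ has inertia $(1,1)$, so $\sigma=\sign(m-1)=\sign(\lambda-1)$. If $\lambda=1$, the form is $\varepsilon x^2$ and $\sigma=\varepsilon$. In $(U_4)$, we have $g-mf=2xy$.
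\end{proof}

\subsection{Recapitulation}

Theorem \ref{thm:rigid} and the three propositions combine as follows.

\begin{theorem}\label{thm:signs}
Let $f,g$ be any equations of two distinct, proper, non-empty real conics. The rigid isotopy class of the couple is determined by the signs of the polynomials
\[
k_1,\ k_2,\ k_3,\qquad \Phi_{30}\Phi_{12},\ \Phi_{03}\Phi_{21},\qquad b_1,\ b_2,\ b_3,
\]
all of bidegree at most $(6,6)$, in three steps.
\begin{enumerate}
\item Find the row of Table \ref{tab:K}. In the row $\cl{Ib}$, the class is $\cl{IbN}$.
\item In any other row, the letter is $\cl N$ if \eqref{eq:N} holds, and $\cl S$ otherwise. This identifies $\cl{IN}$, $\cl{IS}$, $\cl{IaS}$, $\cl{IIS}$, $\cl{IIaS}$ and $\cl{IIIS}$.
\item In the remaining cases, compute $\sigma$ by \eqref{eq:sigma}. If $\sigma=0$, the class is $\cl{IVN}$. Otherwise the type is not $\cl{IV}$, and $\sigma$ is the superscript.
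\end{enumerate}
Each ambient isotopy class is defined by the disjunction of the conditions for the rigid classes it contains, as listed in Theorem \ref{thm:ambient}.\qed
\end{theorem}

\begin{corollary}
Exchanging $C$ and $D$ reverses the superscripts and fixes the eight classes without one. So the superscript $-$ means that $D$ is inside $C$ (only near the double point for $\cl{IIN}^-$), and unordered pairs form $14$ rigid isotopy classes.
\end{corollary}

\begin{proof}
The exchange preserves the type. It replaces $A$ by $A^{-1}$, so it preserves the letter. It replaces $B$ by $-B$.
\end{proof}

\section{An example}

In the chart $z=1$, take the parabola $y^2=2x$ and the circle with center $(\rho,0)$ through its vertex, where $\rho\ne0$. Thus $f=2xz-y^2$ and $g=2\rho xz-x^2-y^2$. We find
\[
(\Phi_{30},\Phi_{21},\Phi_{12},\Phi_{03})=(1,\ 2\rho+1,\ \rho^2+2\rho,\ \rho^2),
\]
and the quadratic forms of $K$ and $B$ are
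\[
-2(\rho-1)x^2-(\rho-1)^2y^2,\qquad -(2\rho+1)x^2+2\rho(\rho-1)xz+(\rho^2-1)y^2 .
\]
So $k_3=0$ and $k_2=2(\rho-1)^3$, and \eqref{eq:N} holds exactly when $\rho>0$. The class is $\cl{IIaS}$ for $\rho<0$, $\cl{IIaN}^-$ for $0<\rho<1$, $\cl{VN}^-$ for the osculating circle $\rho=1$, and $\cl{IIN}^+$ for $\rho>1$. The rigid class changes when $\rho$ reaches $1$, but the ambient class changes only when $\rho$ exceeds $1$.

\section{Final remarks}

The polynomials of Theorem \ref{thm:signs} are not those of \cite{Briand}, although they define the same sets. Some are shared: up to sign, $b_1$ and $b_3$ are Briand's trace $T$ and antisymmetric invariant $\mathcal A$. These two do not settle the class $\cl{IaN}$ in his procedure, which uses a second Sturm query for it. Proposition \ref{prop:inside} shows that adding $b_2$ is enough.

As in \cite{Briand}, degenerate and empty conics are outside the scope of the theorems.

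\end{document}
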